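# Unitary integrable representations for toroidal extended affine Lie algebras and real algebraic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widetilde{\mathfrak g}$ be a toroidal extended affine Lie algebra of nullity $n$, and let $\mathfrak t$ be its core. We study unitary integrable modules with no assumption on weight multiplicities and no positive energy condition. We prove that every irreducible unitary integrable $\mathfrak t$-module factors through a finite union of real algebraic curves and points. The central characters that occur are exactly the integer combinations of boundaries of halves of dividing real curves. We construct irreducible modules with each of these characters, and classify those that are restricted. Finally, for $n\ge2$, we prove that the center of $\mathfrak t$ acts trivially on every unitary integrable $\widetilde{\mathfrak g}$-module.

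## 1. Introduction

This paper concerns unitarity for toroidal extended affine Lie algebras (EALAs) and their cores. Høegh-Krohn and Torrésani [HT] introduced EALAs with a view to quantum gauge theory, where one needs unitary representations. For the structure theory, see [AABGP]. In nullity $1$ one recovers the affine Kac-Moody algebras. Their standard modules, the duals of these, and the unitary loop modules of Chari and Pressley [CP] give unitary integrable modules of every integer level. We ask what replaces the integer level in higher nullity.

Let $\dot{\mathfrak g}$ be a finite dimensional simple Lie algebra and $\mathcal R=\mathbb C[t_1^{\pm1},\dots,t_n^{\pm1}]$. The toroidal Lie algebra $\mathfrak t=(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K$ has center $\mathcal K=\Omega^1_{\mathcal R}/d\mathcal R$. Adding the divergence zero derivations gives the toroidal EALA $\widetilde{\mathfrak g}$. Billig [B] and Chen, Li and Tan [CLT1] constructed irreducible integrable $\widetilde{\mathfrak g}$-modules of non-zero level. Classification theorems for integrable modules, all assuming finite dimensional weight spaces, appear in [C, R, CLT2, RSB].

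The closest results on unitarity assume positive energy. Torrésani [T] studied unitary highest weight representations and found tensor products of modules attached to points and to parallel circles in the compact torus $T$. Janssens and Neeb [JN] proved that positive energy representations of gauge groups, for a flow without fixed points, are localized on one-dimensional orbits of the flow.

We assume neither finite multiplicities nor positive energy, and a much larger family of curves appears. Call an irreducible curve in $(\mathbb C^\times)^n$ *real* if it is stable under reflection in $T$. Call it *dividing* if its real ovals cut its Riemann surface into two halves. A half $\Sigma$ defines a functional
$$\chi_\Sigma(\omega)=\frac1{2\pi i}\int_{\partial\Sigma}\omega,\qquad \omega\in\mathcal K .\tag{1.1}$$
Our main results are the following.

- Every irreducible unitary integrable $\mathfrak t$-module factors through a finite union of real curves and points. A functional on $\mathcal K$ is the central character of such a module if and only if it is an integer combination of the $\chi_\Sigma$ (Theorem 4.5).
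- The restricted modules among these are explicit tensor products of standard affine modules (Corollary 4.6).
- For $n\ge 2$, the center $\mathcal K$ acts as zero on every unitary integrable $\widetilde{\mathfrak g}$-module. If the module is finitely generated, it has only finitely many weights for the Cartan subalgebra of $\dot{\mathfrak g}$ (Theorem 4.7).

Thus the standard modules have no unitary integrable analogue for $\widetilde{\mathfrak g}$, even with infinite dimensional weight spaces. Outside the restricted class, we do not list all modules with a given central character.

The usual classification arguments begin by finding a highest weight vector, and here there may be none. We work instead with the order of nilpotency of $\phi\otimes e$ on a fixed vector, where $e$ is a root vector and $\phi\in\mathcal R$. This order grows linearly with the degree of $\phi$ in one variable, and the slope does not depend on the degrees in the other variables. Unitarity turns products of root vectors into distributions on powers of $T$. The linear bound then forces their supports to satisfy a polynomial equation.

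There is an analogy in operator theory, where finite rank conditions lead to real algebraic curves [LKMV], and to dividing curves in particular [Y]. We use no results from that theory. Our inner products are built following Segal's picture of conformal field theory [S], using conformal blocks [TUY] and Gui's work on sewing and reflection positivity [G1, G2].

Section 2 introduces the algebras and the modules attached to real curves. Section 3 gives the basic estimates. In Section 4 we state the key support theorem, Theorem 4.1, and derive the main results from it. Section 5 proves Theorem 4.1. Hermitian forms are linear in the first variable, and $\mathcal U(\cdot)$ denotes an enveloping algebra.

## 2. Toroidal EALAs and real algebraic curves

Put $X=(\mathbb C^\times)^n$ and $T=\{z\in X:|z_i|=1\text{ for all }i\}$. Fix a Cartan subalgebra $\dot{\mathfrak h}$ of $\dot{\mathfrak g}$, and normalize the invariant form so that long roots have square length $2$. Write $x(\phi)=\phi\otimes x$ and $\mathrm k_i=t_i^{-1}dt_i$. The bracket of $\mathfrak t$ is
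$$[x(\phi),y(\psi)]=[x,y](\phi\psi)+\langle x,y\rangle\,\psi\,d\phi ,$$
with $\mathcal K$ central. Let $\mathrm d_i=t_i\,\partial/\partial t_i$ and $\mathcal S=\{\sum\phi_i\mathrm d_i:\sum \mathrm d_i\phi_i=0\}$. The toroidal EALA is $\widetilde{\mathfrak g}=\mathfrak t\oplus\mathcal S$. The bracket of $\mathcal S$ may be twisted by a $\mathcal K$-valued cocycle, as in [B, CLT1]. We only use that $\mathfrak t$ is an ideal and that $[\delta,x(\phi)]=x(\delta\phi)$ for $\delta\in\mathcal S$.

Let $x\mapsto x^*$ be the compact conjugate-linear anti-involution of $\dot{\mathfrak g}$ that exchanges opposite root spaces. For $\phi\in\mathcal R$, let $\phi^*\in\mathcal R$ be its complex conjugate on $T$. Put $x(\phi)^*=x^*(\phi^*)$ and $(\phi\mathrm k_i)^*=\phi^*\mathrm k_i$. A Hermitian form on a $\mathfrak t$-module is *invariant* if $(\xi v,w)=(v,\xi^*w)$. The module is *unitary* if it has a positive definite invariant form.

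A $\mathfrak t$-module is *integrable* if $\dot{\mathfrak h}\oplus\sum\mathbb C\mathrm k_i$ acts semisimply and $x_\alpha(t^m)$ acts locally nilpotently for all root vectors $x_\alpha$ and $m\in\mathbb Z^n$. The subalgebras $\mathfrak{sl}_2$ generated by $x_\alpha(t^m)$ and $x_\alpha(t^m)^*$ then act locally finitely. They generate $\mathfrak t$, and on a unitary module they exponentiate to unitary actions of $SU(2)$, which we call the *root subgroups*. A $\widetilde{\mathfrak g}$-module is called unitary or integrable if it is so over $\mathfrak t$. We impose no condition on the action of $\mathcal S$.

For an irreducible curve $C\subset X$, let $\widetilde C$ be its compact Riemann surface. The points of $\widetilde C$ that do not lie over $C$ are its *punctures*. Let $K_p$ be the field of formal Laurent series at a point $p$.

**Lemma 2.1.** *Let $C_1,\dots,C_r$ be distinct irreducible curves, and let $P$ be a set of punctures that omits at least one puncture of each $\widetilde C_j$. Then $\mathcal R$ has dense image in $\prod_{p\in P}K_p$.*

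*Proof.* Consider the rational functions on $\bigsqcup\widetilde C_j$ that are regular off the punctures and vanish to a fixed high order over the singular points of $\bigcup C_j$. They lie in the conductor ideal, so they come from $\mathcal R$. Their poles at the omitted punctures are unrestricted, so the Riemann-Roch theorem gives density. ∎

A curve $C$ is *real* if it is stable under $\sigma(z)=(\bar z_1^{-1},\dots,\bar z_n^{-1})$. Then $\sigma$ lifts to $\widetilde C$. Its fixed set is a finite union of circles, the *ovals*, which contain no punctures and map to $T$. The complement of the ovals is either connected or consists of two *halves* exchanged by $\sigma$. In the second case $C$ is *dividing*. The set $P(\Sigma)$ of punctures in a half $\Sigma$ is non-empty, and
$$\chi_\Sigma=\sum_{p\in P(\Sigma)}\operatorname{Res}_p .$$
The opposite half gives $-\chi_\Sigma$.

Take halves $\boldsymbol\Sigma=(\Sigma_1,\dots,\Sigma_r)$ of distinct dividing curves and positive integers $\ell_1,\dots,\ell_r$. For each $p\in P(\Sigma_j)$, choose a standard (irreducible integrable highest weight) module $L(\Lambda_p)$ of level $\ell_j$ for the affine algebra $\widehat{\mathfrak g}_p=(K_p\otimes\dot{\mathfrak g})\oplus\mathbb C$. Laurent expansion at the punctures makes
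$$V(\boldsymbol\Sigma,\boldsymbol\Lambda)=\bigotimes_{j=1}^r\ \bigotimes_{p\in P(\Sigma_j)}L(\Lambda_p)\tag{2.1}$$
an integrable $\mathfrak t$-module with central character $\sum\ell_j\chi_{\Sigma_j}$. By Lemma 2.1, every submodule is stable under each $\widehat{\mathfrak g}_p$. Hence the module is irreducible. For $r=0$ it is trivial.

**Examples.** Let $n=2$.

1. For $0<c<1$, the curve $t_2+t_2^{-1}=c(t_1+t_1^{-1})$ is dividing of genus one, with half $|t_1|<1$.
2. For $0<c<4$, the curve $t_1+t_1^{-1}+t_2+t_2^{-1}=c$ has genus one and a single oval. It is not dividing.
3. Let $b_1,b_2,b_3$ be Blaschke factors with distinct zeros. The curve $(b_1/b_2,\,b_1/b_3)$ has the unit disc $\Sigma$ as a half. Here $\chi_\Sigma\neq0$, although $\chi_\Sigma(\mathrm k_1)=\chi_\Sigma(\mathrm k_2)=0$.

## 3. Estimates for integrable representations

Let $e$ be a highest root vector with $\langle e,e^*\rangle=1$, and put $f=e^*$ and $h=[e,f]$. Fix a basis $e_1,\dots,e_d$ of $\dot{\mathfrak g}$ consisting of conjugates of $e$ under the simply connected compact group of $\dot{\mathfrak g}$. That group acts on every integrable module. Hence statements about $(e,f,h)$ also hold for the triples $(e_l,e_l^*,[e_l,e_l^*])$.

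For $v\ne0$, put $\operatorname{nil}_v(\xi)=\sup\{r:\xi^rv\ne0\}$, and put $\operatorname{nil}_0=0$. Let $\mathcal U_r$ be the span of products of at most $r$ Lie algebra elements. If $(\operatorname{ad}\xi)^3=0$, as holds for $\xi=e(\phi)$ and $\xi=f(\phi)$, then
$$\operatorname{nil}_w(\xi)\le \operatorname{nil}_v(\xi)+2r\qquad\text{for } w\in\mathcal U_rv.\tag{3.1}$$

We also need two facts about a locally finite action of an $\mathfrak{sl}_2$-triple $(\xi_+,\xi_-,\xi_0)$. First,
$$\operatorname{nil}_v(\xi_-)-\operatorname{nil}_v(\xi_+)=\mu\qquad\text{if }\xi_0v=\mu v,\ v\neq0.\tag{3.2}$$
Second, any $v$ lies in a sum of irreducible modules of highest weight at most $\operatorname{nil}_v(\xi_+)+\operatorname{nil}_v(\xi_-)$. So if $\xi_-$ is the adjoint of $\xi_+$, then
$$\|\xi_+v\|\le(\operatorname{nil}_v(\xi_+)+\operatorname{nil}_v(\xi_-))\,\|v\|.\tag{3.3}$$

Let $V$ be an integrable $\mathfrak t$-module and fix $0\ne v\in V$. For a formal variable $\epsilon$, the algebra $\mathfrak t[[\epsilon]]$ acts on $V[[\epsilon]]$. For $\phi\in\mathcal R[[\epsilon]]$, put
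$$\nu(\phi)=\max\{\operatorname{nil}_v(e(\phi)),\operatorname{nil}_v(f(\phi))\}.$$

**Lemma 3.1.** *(i) $\nu(\phi+\psi)\le\nu(\phi)+\nu(\psi)$. In particular, $\nu$ is finite on $\mathcal R$.*

*(ii) $\nu(\rho^2\psi)\le\nu(\psi)+2\nu(\rho)$, and $\nu(\rho\psi)\le2\nu(\psi)+4\nu(\rho)+4\nu(1)$.*

*(iii) If $hv=\mu v$ and $\phi\in1+\epsilon\mathcal R[[\epsilon]]$, then $\nu(\phi^{-1})\le\nu(\phi)+|\mu|$.*

*Proof.* By symmetry it suffices to bound the orders for $e$. Part (i) holds because the $e(\phi)$ commute.

For (ii), assume $\nu(\rho)$ and $\nu(\psi)$ are finite. The element
$$\xi_s=\exp(se(\rho))\,f(\psi)\exp(-se(\rho))$$
is quadratic in $s$, with leading coefficient $-e(\rho^2\psi)$. Since $\exp(-se(\rho))v\in\mathcal U_{\nu(\rho)}v$, (3.1) gives $\xi_s^rv=0$ for $r>\nu(\psi)+2\nu(\rho)$. The coefficient of $s^{2r}$ gives the first inequality. The second follows from $4\rho=(\rho+1)^2-(\rho-1)^2$.

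For (iii), the operator $\Theta=\exp(\frac12h(\log\phi))$ on $V[[\epsilon]]$ commutes with $h$. It conjugates $e(\phi^{-1})$ to $e$ and $f(\phi)$ to $f$. Applying (3.2) to the coefficients of $\Theta v$ gives $\operatorname{nil}_v(e(\phi^{-1}))=\operatorname{nil}_v(f(\phi))-\mu$. ∎

Repeated use of (ii) with $\rho=t_i^{\pm1}$ gives
$$\nu(t^m)\le C(1+|m|).\tag{3.4}$$

**Lemma 3.2.** *For $w\in V$ and $x_1,\dots,x_N\in\dot{\mathfrak g}$ there is a constant $C$ such that*
$$\|x_1(t^{m_1})\cdots x_N(t^{m_N})w\|\le C\prod_{a=1}^N(1+|m_a|)\,\|w\|$$
*for all $m_a\in\mathbb Z^n$ and all positive semidefinite invariant forms on $V$.*

*Proof.* We may take each $x_a$ among the $e_l$. All partial products lie in $\mathcal U_Nw$. Apply (3.3) modulo the radical of the form, and bound the orders by (3.1) and (3.4). ∎

Now let $V$ be unitary, with Hilbert completion $\mathcal H$. For $\mathbf x=(x_1,\dots,x_N)$, define operators $\mathbf x(G)$, linear in $G\in\mathcal R^{\otimes N}$, by
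$$\mathbf x(\phi_1\otimes\cdots\otimes\phi_N)=x_1(\phi_1)\cdots x_N(\phi_N).$$
By Lemma 3.2, $\mathbf x(\cdot)w$ extends to an $\mathcal H$-valued distribution on $T^N$. Its order is at most a number $M$ depending only on $n$ and $N$. Such a distribution is killed by any product of $M+1$ smooth functions vanishing on its support [H, Theorem 2.3.3].

Let $\mathfrak t^\infty$ be the analogue of $\mathfrak t$ built from smooth functions and forms on $T$. Since $\psi\mathrm k_i=\frac12[h(t_i),h(t_i^{-1}\psi)]$, the vectors $\xi_1\cdots\xi_rw\in\mathcal H$ are defined by continuity for all $\xi_a\in\mathfrak t^\infty$. Their span $V^\infty$ is a unitary $\mathfrak t^\infty$-module. The action is well defined because $(\xi u,w)=(u,\xi^*w)$ for $u\in V^\infty$ and $w\in V$. By (3.1), $V^\infty$ is integrable over $\mathfrak t$.

**Lemma 3.3.** *If $V=\mathcal U(\mathfrak t)v$ is unitary and integrable, then the operators $t^m\mathrm k_i$ are uniformly bounded.*

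*Proof.* Fix $w\in V$ and $m$. Let $s_j$ be the Weyl element of the root subgroup for $e(t_i^j)$ and $f(t_i^{-j})$. Under this subgroup, $h(t^m)+j\,t^m\mathrm k_i$ is the middle weight vector of a three dimensional submodule of $\mathfrak t$. Thus $s_j$ changes its sign, and
$$-2j\,t^m\mathrm k_i\,w=s_j^{-1}h(t^m)s_jw+h(t^m)w .$$
Put $J=\operatorname{nil}_w(e(t_i^j))+\operatorname{nil}_w(f(t_i^{-j}))$. By (3.1) and (3.4), $J\le C_0j+O(1)$ as $j\to\infty$, where $C_0$ depends only on $v$. Since $s_j$ is a product of three exponentials, $s_jw\in\mathcal U_{3J}w$. Writing $h=\sum a_le_l$, we obtain from (3.1) and (3.3)
$$\|h(t^m)s_jw\|\le\Big(\sum|a_l|\Big)(12J+O(1))\|w\|.$$
Divide by $2j$ and let $j\to\infty$. This gives $\|t^m\mathrm k_iw\|\le6C_0\sum|a_l|\,\|w\|$. ∎

Call a non-zero cyclic unitary integrable module *pure* if every bounded invariant Hermitian form on it is a multiple of its inner product.

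**Lemma 3.4.** *(i) Let $V=\mathcal U(\mathfrak t)v$ be unitary and integrable. Every $0\neq w\in V$ has non-zero image in a quotient module that is pure for a suitable inner product.*

*(ii) If $V$ is pure, then $\mathcal K$ acts by a character $\chi$, and the numbers $\chi(t^m\mathrm k_i)$ are bounded. Moreover, every non-zero $\mathfrak t$-submodule of $V^\infty$ is dense in $\mathcal H$.*

*Proof.* (i) The positive semidefinite invariant forms $B$ with $B(v,v)=1$ form a convex set. By Lemma 3.2 it is compact for pointwise convergence. By the Krein-Milman theorem, some extreme point $B$ has $B(w,w)>0$. Let $B'$ be an invariant Hermitian form bounded by a multiple of $B$. For small $s>0$, both forms $B\pm s(B'-B'(v,v)B)$ lie in the set. Hence $B'=B'(v,v)B$, and the quotient by the radical of $B$ is pure.

(ii) For $\omega=\omega^*\in\mathcal K$, the form $(\omega w,w')$ is invariant, and it is bounded by Lemma 3.3. This proves the first claim. The projection $p$ onto the closure of a submodule of $V^\infty$ commutes with all root subgroups. So $(pw,w')$ is a bounded invariant form on $V$, and $p$ is a scalar. ∎

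## 4. Unitary representations of $\mathfrak t$ and $\widetilde{\mathfrak g}$

For an open set $O\subset T$, let $\mathfrak t(O)\subset\mathfrak t^\infty$ be spanned by the $x(\psi)$ and the classes of $1$-forms with compact support in $O$. It is a $*$-stable ideal, generated as a Lie algebra by these $x(\psi)$. The ideals of disjoint open sets commute.

Let $V$ be unitary and integrable. A tuple $(z_1,\dots,z_N)$ of distinct points of $T$ is *null* for $v\in V$ if
$$\mathfrak t(O_1)\cdots\mathfrak t(O_N)v=0$$
for some neighborhoods $O_a$ of $z_a$. By the properties just listed, this is equivalent to the tuple lying outside the supports of all the distributions $\mathbf x(\cdot)v$. Also, a tuple that is null for $v$ is null for every vector in $\mathcal U(\mathfrak t)v$.

The following theorem is the key step. We prove it in Section 5.

**Theorem 4.1.** *Let $n\ge2$, let $V$ be a unitary integrable $\mathfrak t$-module, and let $v\in V$. Fix two of the $n$ coordinates. There exist $N\geq2$ and a non-zero Laurent polynomial $\Psi$ on $X^N$, involving only these two coordinates of each point, with the following property. Every $z\in T^N$ with $\Psi(z)\ne0$ has distinct entries and is null for $v$.*

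The *support* of $V$ is the smallest closed set $Z\subset T$ with $\mathfrak t(T\setminus Z)V=0$.

**Proposition 4.2.** *Let $V$ be pure with support $Z$. Let $Y\subset X$ be the Zariski closure of $Z$, and $I\subset\mathcal R$ its ideal. Then no tuple of points of $Z$ is null for a non-zero vector. Moreover, $\dim Y\le1$ and $(I\otimes\dot{\mathfrak g})V=0$.*

*Proof.* If $O$ meets $Z$, then $\mathfrak t(O)V$ is dense by Lemma 3.4(ii). Hence $\mathfrak t(O)$ kills no non-zero vector of $V^\infty$. This proves the first claim.

For $n\ge2$, it follows that each $\Psi$ from Theorem 4.1 vanishes on $Z^N$. So no projection of $Z$ to two coordinates is Zariski dense. Any two coordinates are then algebraically dependent on each component of $Y$, and $\dim Y\le1$.

We know that $I^{M+1}\otimes\dot{\mathfrak g}$ kills $V$. Suppose $I^{r+1}\otimes\dot{\mathfrak g}$ does so, where $r\ge1$, and let $\phi\in I^r$. Since $I^*=I$, the commutator $[e(\phi),f(\phi^*)]$ acts as a scalar $c$. Choose $w\ne0$ with $e(\phi)w=0$, and put $j=\operatorname{nil}_w(f(\phi^*))$. Then
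$$0=e(\phi)f(\phi^*)^{j+1}w=(j+1)c\,f(\phi^*)^jw,$$
so $c=0$. Thus $e(\phi)$ commutes with its adjoint and is locally nilpotent, which forces $e(\phi)=0$. Hence $I^r\otimes\dot{\mathfrak g}$ kills $V$. Descending induction finishes the proof. ∎

**Proposition 4.3.** *The central character $\chi$ of a pure module equals $\sum\ell_j\chi_{\Sigma_j}$, where the $\ell_j$ are positive integers and the $\Sigma_j$ are halves of distinct dividing components of $Y$.*

*Proof.* The curve components of $Y$ are real, since their points in $T$ are Zariski dense. Let $\widetilde Y$ be the disjoint union of their Riemann surfaces. The set $\Gamma=Y\cap T$ is a finite graph, consisting of the images of the ovals and finitely many other points.

*Step 1: $\chi$ is integration over a cycle.* The character $\chi$ extends to a closed current supported in $\Gamma$. For $\phi\in I$, it kills all smooth forms $\phi\omega$, and hence all $\psi\,d\phi$. Near a point of $\Gamma$ where $Y$ is a smooth curve, choose real coordinates $y_1,\dots,y_n$ on $T$ with $y_2,\dots,y_n\in I$. In this chart, $\chi(\omega)$ depends only on the pullback of $\omega$ to $\Gamma$. Being closed, $\chi$ is there a constant multiple of integration.

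Thus $\chi=\chi_1+\chi_0$, where $\chi_1$ is integration over a chain of edges and $\chi_0$ has finite support. The Fourier coefficients of $\chi$ and $\chi_1$ are bounded. The same is then true of $\chi_0$ and of its product with any smooth cutoff function. A distribution supported at one point has bounded Fourier coefficients only if it has order zero. So $\chi_0$ evaluates $\omega$ on complex tangent vectors at finitely many points. The identity $\chi(d\psi)=0$ shows that these vectors vanish and that the chain is a cycle. We conclude that $\chi=\frac1{2\pi i}\int_\gamma$ for some $\gamma\in H_1(\Gamma,\mathbb C)$.

*Step 2: $\gamma$ is integral.* Let $\mathcal A$ be the localization of $\mathcal R/I$ at the elements with no zero on $\Gamma$. It maps to $C^\infty(T)/IC^\infty(T)$, so $x(u)$ acts on $V^\infty$ for $u\in\mathcal A$. Fix $0\ne v\in V$ with $hv=\mu v$. We claim that $\nu(u)<\infty$ for all $u\in\mathcal A$.

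Let $\phi\in\mathcal R$ have no zero on $\Gamma$, and put $\psi=\phi\phi^*-1$. The function
$$\epsilon\mapsto e\big((1+\epsilon\psi)^{-1}\big)^rv$$
is holomorphic near $[0,1]$. For large $r$, its Taylor series at $0$ vanishes by Lemma 3.1(iii). The same holds for $f$. Hence $\nu(1/\phi\phi^*)<\infty$. The proof of Lemma 3.1(ii) applies in $V^\infty$, and the claim follows.

For a unit $u\in\mathcal A$, apply (3.2) to the triple $(e(u),f(u^{-1}),h+\chi(du/u))$. We obtain
$$\chi(du/u)=\operatorname{nil}_v(f(u^{-1}))-\operatorname{nil}_v(e(u))-\mu.\tag{4.1}$$
By the Stone-Weierstrass theorem, every class in $H^1(\Gamma,\mathbb Z)$ is the winding class of a Laurent polynomial with no zero on $\Gamma$. So $\gamma$ is integral.

*Step 3: $\gamma$ bounds.* Let $\Omega$ run over the components of $\widetilde Y$ minus the ovals. The class $\partial\Omega\in H_1(\Gamma,\mathbb Z)$ is zero unless $\Omega$ is a half. Suppose $a\in H^1(\Gamma,\mathbb Z)$ vanishes on every $\partial\Omega$. We prove that $a(\gamma)=0$.

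Let $E\subset\widetilde Y$ be the set of points over singular points of $Y$. Fix $c\ge1$ so that every rational function that is regular off the punctures and vanishes to order $c$ on $E$ comes from $\mathcal R$. Let $J$ be the $c$-th power of the ideal of the singular and isolated points of $Y$.

We can represent $a$ by an element $u\in1+J$. Indeed, take a representative $u_0\in\mathcal R$ that is non-zero at these points, and take $g\in\mathcal R$ with the jets of a branch of $\log u_0$ at each of them. Then approximate $u_0e^{-g}$ by a Laurent polynomial with the same jets. By adding a small element of $J$, we may also give $u$ arbitrarily many poles on each component of $\widetilde Y$.

Let $d_\Omega$ be the number of poles of $u$ in $\Omega$, with multiplicity. Put
$$\mathcal E=\Big\{(D,u'):\ D\in\prod_\Omega\operatorname{Sym}^{d_\Omega}(\Omega\setminus E),\quad u'-1\in H^0(\widetilde Y,D-cE)\Big\},$$
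and give each $u'$ the value $1$ at the isolated points of $Y$. By Riemann-Roch, $\mathcal E$ is a holomorphic vector bundle over a connected manifold.

A point $p\in\Omega\setminus E$ does not lie over $T$. So $|y_p(p)|<1$ for some $y_p\in\{t_i^{\pm1}\}$, and the same choice works for nearby points. The polynomial $\phi_D=\prod_{p\in D}(y_p-y_p(p))$ has no zero on $T$, and $(u'-1)\phi_D$ comes from $\mathcal R$. Thus $u'\in\mathcal A$. Locally on $\mathcal E$, it is a quotient of Laurent polynomials of bounded degree that vary holomorphically.

It follows that $e(u')^rv$ and $f(u')^rv$ are holomorphic on $\mathcal E$. At each point they vanish for large $r$. By Baire's theorem and connectedness, $\operatorname{nil}_v(e(u'))$ and $\operatorname{nil}_v(f(u'))$ are bounded. They equal their maxima $r_e$ and $r_f$ on a dense open set $\mathcal E'$.

Let $\mathcal E^\circ$ be the open set where $u'$ has pole divisor exactly $D$, no zero on $\Gamma$, and winding class $\pm a$. By the argument principle, such a $u'$ has $d_\Omega$ zeros in $\Omega$. Hence $u'\mapsto1/u'$ is a homeomorphism of $\mathcal E^\circ$. We can therefore choose $u'$ near $u$ with both $u'$ and $1/u'$ in $\mathcal E'$. Applying (4.1) to both gives
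$$a(\gamma)=r_f-r_e-\mu=-a(\gamma).$$
So $a(\gamma)=0$.

Thus $\gamma$ is a linear combination of boundaries of halves, one for each dividing component. Each edge of $\Gamma$ is covered once by the ovals, so the coefficients are integers by Step 2. Passing to opposite halves where necessary makes them non-negative. ∎

For the converse we use two known facts about conformal blocks of a positive integer level $\ell$.

(a) On a compact connected Riemann surface, assign standard modules to all but one of the marked points. Then some standard module at the last point gives a non-zero space of blocks. This follows from the factorization rules [TUY], since fusion products of standard modules are non-zero.

(b) Sew a conformal block along pairs of points whose coordinate discs have radius $r$, are disjoint, and avoid the other marked points. Suppose each component contains one of these other points. Then the sewing series converges absolutely when all sewing parameters have modulus less than $r^2$. This is proved in [G1, Section 13] for all $C_2$-cofinite vertex operator algebras.

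**Proposition 4.4.** *The modules $V(\boldsymbol\Sigma,\boldsymbol\Lambda)$ are unitary.*

*Proof.* It suffices to treat one half $\Sigma$. Write $P=P(\Sigma)$, and let $L$ be the module (2.1). Near each oval, choose an injective holomorphic function $\zeta$ with $|\zeta|=1$ on the oval and $|\zeta|>1$ on the side of $\Sigma$. For $r>1$ close to $1$, glue the discs $|\zeta|<r$ to $\Sigma$. This gives a compact Riemann surface $\widehat\Sigma$. Let $Q$ be the set of centers of the discs.

By (a), there is a tensor product $L'$ of standard modules at $Q$ and a non-zero bilinear form $\beta$ on $L\times L'$ such that
$$\beta(x(\phi)w,y)+\beta(w,x(\phi)y)=0\tag{4.2}$$
for all meromorphic $\phi$ on $\widehat\Sigma$ with poles in $P\cup Q$. Give $L'$ its standard inner product, and let $(y_a)$ be a homogeneous orthonormal basis.

The complex conjugate of $\beta$ is a block on the conjugate surface, and the conjugate of $L'$ is its contragredient. Sew these two blocks, as in [G2, Section 5]. By (b),
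$$\sum_a|\beta(w,y_a)|^2q^{\deg y_a}<\infty\qquad\text{for }0<q<r^2.$$
Hence $\beta(w,y)=(y,\iota w)$ for a non-zero conjugate-linear map $\iota$ from $L$ to the rapidly decreasing vectors in the completion of $L'$. The smooth loop algebras of the ovals act unitarily on these vectors, continuously in the loop [GW].

Let $\phi\in\mathcal R$. By Runge's theorem, there are functions $\phi_k$ as in (4.2) such that $\phi-\phi_k$ is holomorphic and tends uniformly to zero on a neighborhood of $\overline\Sigma$. Passing to the limit in (4.2) gives
$$\iota(x(\phi)w)=-x(\phi)^*\,\iota w.$$
On the ovals, $\phi^*$ is the complex conjugate of $\phi$. Therefore $(w,w')=(\iota w',\iota w)$ is a non-zero positive semidefinite invariant form on $L$. It is definite because $L$ is irreducible. ∎

We can now prove the first main result.

**Theorem 4.5.** *(i) Every irreducible unitary integrable $\mathfrak t$-module is killed by $I\otimes\dot{\mathfrak g}$, where $I$ is the ideal of a finite union of real curves and points of $T$.*

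*(ii) For $\chi\in\mathcal K^*$, the following are equivalent.*

1. *$\mathcal K$ acts by $\chi$ on some non-zero unitary integrable $\mathfrak t$-module.*
2. *$\mathcal K$ acts by $\chi$ on some irreducible unitary integrable $\mathfrak t$-module.*
3. *$\chi=\sum_{j=1}^r\ell_j\chi_{\Sigma_j}$ for some $r\geq0$, positive integers $\ell_j$, and halves $\Sigma_j$ of distinct dividing curves.*

*Proof.* By Lemma 3.4(i), an irreducible unitary integrable module is pure for a suitable inner product. So (i) follows from Proposition 4.2. If (1) holds, apply Proposition 4.3 to a pure quotient of a cyclic submodule to obtain (3). Proposition 4.4 shows that (3) implies (2), and (2) clearly implies (1). ∎

A $\mathfrak t$-module is *restricted* if, for all $x$, $\psi$ and $w$, we have $x(\psi t_1^m)w=0$ for large $m$.

**Corollary 4.6.** *The irreducible unitary integrable restricted $\mathfrak t$-modules are exactly the $V(\boldsymbol\Sigma,\boldsymbol\Lambda)$ for which $t_1$ vanishes at every point of every $P(\Sigma_j)$.*

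*Proof.* These modules are clearly restricted. Conversely, let $V$ be as stated, with $Y$, $I$ and $\chi$ as above. Let $P$ be the set of zeros of $t_1$ on $\widetilde Y$. Since $V$ is restricted, $x(\phi)$ is defined on $V$ for all $\phi$ in
$$(\mathcal R/I)\otimes_{\mathbb C[t_1^{\pm1}]}\mathbb C((t_1))=\prod_{p\in P}K_p .$$
This space is finite dimensional over $\mathbb C((t_1))$. So each vector is killed by $x(\phi)$ whenever $\phi$ vanishes to high enough order at $P$. For fixed $\psi$, it follows that $\chi(\psi\,d\phi)=0$ for all $\phi\in\mathcal R$ vanishing to high enough order at $P$.

By Proposition 4.3, $\chi=\sum a_p\operatorname{Res}_p$, where $a_p=\ell_j$ on $P(\Sigma_j)$ and $a_p=0$ at the other punctures. On each curve choose a puncture $p_0\notin P$, and subtract $a_{p_0}$ from all coefficients on that curve. By the residue theorem, this does not change $\chi$. Lemma 2.1 lets us approximate arbitrary expansions of $\phi$ at all punctures other than the $p_0$. Hence the new coefficients vanish outside $P$.

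By density, $V$ is an irreducible restricted integrable module for $\bigoplus_{p\in P}\widehat{\mathfrak g}_p$, and the new coefficients are its levels. A restricted integrable module for an affine algebra is a direct sum of standard modules [DLM, Section 3]. So $V=\bigotimes_{p\in P}L(\Lambda_p)$, and the levels are non-negative. Subtracting $\ell_j>0$ would have given negative coefficients on the half opposite $\Sigma_j$. Hence all the subtracted constants were zero, and the result follows. ∎

The second main result concerns the EALA itself.

**Theorem 4.7.** *Let $n\ge2$, and let $V$ be a unitary integrable $\widetilde{\mathfrak g}$-module. Then $\mathcal KV=0$. If $V$ is finitely generated, then $\dot{\mathfrak h}$ has only finitely many weights on $V$.*

*Proof.* We may assume that $V=\mathcal U(\widetilde{\mathfrak g})v$. Take $N$ and $\Psi$ from Theorem 4.1. Let $V'$ be the space of $w\in V$ for which all the distributions $\mathbf x(\cdot)w$ are supported in $\{\Psi=0\}$. Equivalently, they are killed by some power of $\Psi$, and then by $\Psi^{M+1}$. The space $V'$ contains $v$ and is stable under $\mathfrak t$. For $\delta\in\mathcal S$, acting diagonally on $\mathcal R^{\otimes N}$, we have
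$$\mathbf x(G)\,\delta w=\delta\,\mathbf x(G)w-\mathbf x(\delta G)w.\tag{4.3}$$
If $w\in V'$ and $\Psi^{M+2}$ divides $G$, this vanishes. So $V'$ is stable under $\mathcal S$, and $V'=V$.

Let $\mathfrak a$ be the largest ideal of $\mathcal R^{\otimes N}$ such that $\mathbf x(\mathfrak a)V=0$ for all $\mathbf x$. It contains $\Psi^{M+1}$, and it is $\mathcal S$-stable by (4.3). The fields $(\mathrm d_i\phi)\mathrm d_j-(\mathrm d_j\phi)\mathrm d_i$ lie in $\mathcal S$. They span the tangent space of $X^N$ at every tuple of distinct points. Such a tuple cannot be a common zero of $\mathfrak a$, because differentiating an element of least vanishing order there would lower that order.

Let $W$ be a pure quotient of $\mathcal U(\mathfrak t)v$. The identities $\mathbf x(\mathfrak a)=0$ hold on $W$, so every $N$-tuple of distinct points is null. By Proposition 4.2, the support $Z$ of $W$ has fewer than $N$ points. By Proposition 4.3, $\mathcal KW=0$. Lemma 3.4(i) now gives $\mathcal Kv=0$. Since $\mathcal K$ is an ideal, $\mathcal KV=0$.

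The module $W$ is a module over a direct sum of copies of $\dot{\mathfrak g}$ indexed by $Z$. Let $F$ be the space of polynomials in $t_1,\dots,t_n$ of degree less than $N$. It interpolates all functions on $Z$. Since $F$ and $\mathcal U(\dot{\mathfrak g})v$ are finite dimensional, there is an $r$ such that $x(\phi)^{r+1}v=0$ for all $\phi\in F$ and all conjugates $x$ of $e$.

The powers $x^{r+1}$ span an ad-stable subspace of $\mathcal U(\dot{\mathfrak g})$. So, in each copy of $\dot{\mathfrak g}$, they kill all of $W$. Hence the eigenvalues of $h$ on $W$ have modulus at most $Nr$, and this bound does not depend on $W$. By Lemma 3.4(i), it holds on $\mathcal U(\mathfrak t)v$. It then holds on $V$, because $\mathcal S$ commutes with $\dot{\mathfrak h}$. The set of $\dot{\mathfrak h}$-weights is integral and Weyl invariant, so it is finite. ∎

Unitary integrable $\widetilde{\mathfrak g}$-modules with non-trivial core action do exist. For example, take $\dot V\otimes\mathcal R$ with the $L^2(T)$ inner product, where $\dot V$ is a non-trivial finite dimensional $\dot{\mathfrak g}$-module. Also, the loop modules $V(\boldsymbol\Sigma,\boldsymbol\Lambda)\otimes\mathcal R$, formed as in [CP, CLT1], are unitary weight modules for $\mathfrak t\oplus\sum\mathbb C\mathrm d_i$. So the obstruction in Theorem 4.7 comes from the derivations of non-zero degree.

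## 5. Proof of Theorem 4.1

The proof rests on three lemmas. We may assume that the two coordinates are $t_1$ and $t_2$. In Lemmas 5.1 and 5.3, $v\neq0$ is a vector with $hv=\mu v$, and $\nu$ is defined as in Section 3. The first lemma does not use unitarity.

**Lemma 5.1.** *For each $t\in\mathcal R$ there is an integer $\kappa$ with the following property. For every finite dimensional subspace $F\subset\mathcal R$ there is a constant $c_F$ such that*
$$\nu(\phi)\le\kappa j+c_F\qquad\text{for all } j\geq1 \text{ and }\phi\in F+tF+\cdots+t^{j-1}F .$$

*Proof.* We treat $e$; the argument for $f$ is the same. For $s\in\mathbb C$, put $\rho_s=(1-s\epsilon t)^{-1}$. Let $\kappa=4(\nu(1)+\nu(t)+|\mu|)$. Lemma 3.1 gives $4\nu(\rho_s)\le\kappa$. For $\psi\in\mathcal R$, put $c_\psi=2\nu(\psi)+4\nu(1)+1$. By Lemma 3.1 again,
$$\nu\Big(\psi\sum_{i=1}^ja_i\rho_{s_i}\Big)<\kappa j+c_\psi\qquad\text{for all } a_i,s_i\in\mathbb C.$$
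Take $j=c_\psi$. Then $\big(\sum a_ie(\psi\rho_{s_i})\big)^{(\kappa+1)j}v=0$, and the coefficient of $\prod a_i^{\kappa+1}$ gives
$$\prod_{i=1}^{c_\psi}e(\psi\rho_{s_i})^{\kappa+1}\,v=0.\tag{5.1}$$
The $s_i$ need not be distinct here.

Choose finitely many $\psi_l\in F$ whose $(\kappa+1)$-th powers span the symmetric power $S^{\kappa+1}F$, and put $c=\sum_l c_{\psi_l}$. For $\psi\in F$, the operator $e(\psi\rho_s)^{\kappa+1}$ is a linear combination of the $e(\psi_l\rho_s)^{\kappa+1}$. By (5.1) and the pigeonhole principle, any product of $c$ such operators kills $v$.

Now consider a monomial $\prod_{i=1}^je(\phi_i\rho_{s_i})^{n_i}$ with $\phi_i\in F$, of total degree $r=\kappa j+(\kappa+1)c$. It contains at least $c$ such operators as factors, since
$$\sum_i\Big\lfloor\frac{n_i}{\kappa+1}\Big\rfloor\ge\frac{r-\kappa j}{\kappa+1}=c .$$
So $e(\psi)^rv=0$ for all $\psi\in\sum_{i=1}^jF\rho_{s_i}$. By polarization, the same holds on the $\mathbb C[\epsilon]$-span of this space.

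Finally, choose $s_1,\dots,s_j$ distinct. For $0\le a<j$, the Vandermonde determinant gives a linear combination of the $\rho_{s_i}$ equal to $\epsilon^at^a+O(\epsilon^j)$. So for $\phi$ as in the statement, the $\mathbb C[\epsilon]$-span contains an element $\epsilon^{j-1}(\phi+O(\epsilon))$. Taking the lowest term in $\epsilon$ gives $e(\phi)^rv=0$. ∎

For integers $a\geq2$ and $b\ge1$, let $B$ be the span of the $N_0=ab$ monomials $t_1^it_2^j$ with $0\le i<a$ and $0\le j<b$. For $z\in X^{N_0}$, let $\Delta(z)$ be the determinant of the values of these monomials at the entries of $z$. It is a non-zero polynomial. Let $\mathcal F_{a,b}$ be the span of the $t^m$ with $|m_1|\le2a$ and $|m_i|\le2b$ for $i\ge2$.

**Lemma 5.2.** *Let $z\in T^{N_0}$ satisfy $\Delta(z)\ne0$, and let $I$ be the ideal of its entries. Then $\mathcal R=\mathcal F_{a,b}+I^2$. Moreover, $\mathcal F_{a,b}$ contains a function that is non-negative on $T$ and whose zeros in $T$ are exactly the entries of $z$.*

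*Proof.* We have $\mathcal R=B\oplus I$. Let $(g_l)$ be a basis of $I\cap(B+\sum_it_iB)$, and let $I'$ be the ideal it generates. The image of $B$ in $\mathcal R/I'$ is stable under each $t_i$. Being finite dimensional, it is also stable under each $t_i^{-1}$. It contains $1$, so it is all of $\mathcal R/I'$. Hence $I'=I$.

It follows that $\mathcal R=B+\sum g_lB+I^2$, which proves the first claim. The function $\sum g_lg_l^*$ proves the second. ∎

The next proof uses this non-negative function to isolate a finite configuration of points, a standard device in the theory of moments.

**Lemma 5.3.** *Suppose $\nu(\phi)+|\mu|<N_0$ for all $\phi\in\mathcal F_{a,b}$. Then the distribution*
$$\Phi(\psi_1\otimes\cdots\otimes\psi_{N_0})=e(\psi_1)\cdots e(\psi_{N_0})v$$
*is supported in $\{\Delta=0\}$.*

*Proof.* Let $\mathcal F$ be the real vector space of elements of $\mathcal F_{a,b}$ that are real on $T$. For $\phi\in\mathcal F$, the hypothesis holds for $1+s\phi$ for every $s\in\mathbb C$, and hence for $1+\epsilon\phi$. Lemma 3.1(iii) gives
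$$e\big((1+\epsilon\phi)^{-1}\big)^{N_0}v=0.$$
Expanding in $\epsilon$, we see that $\Phi$ kills every complete symmetric polynomial in $\phi(z_1),\dots,\phi(z_{N_0})$.

Let $\Pi=\{\lambda\in\mathbb R_{\ge0}^{N_0}:\sum\lambda_i=1\}$. By the Dirichlet integral, the complete symmetric polynomial of degree $r$ in $y_1,\dots,y_{N_0}$ is a positive multiple of $\int_\Pi(\sum\lambda_iy_i)^rd\lambda$. Define
$$\pi:T^{N_0}\times\Pi\to\mathcal F^*,\qquad \pi(z,\lambda)(\phi)=\sum_i\lambda_i\phi(z_i),$$
where $\mathcal F^*$ is the real dual space. We have shown that
$$\Phi\Big(z\mapsto\int_\Pi g(\pi(z,\lambda))\,d\lambda\Big)=0\tag{5.2}$$
whenever $g$ is a power of a linear function on $\mathcal F^*$. These powers span the polynomials. By approximation, (5.2) holds for all smooth $g$.

Let $\Delta(z^0)\ne0$, and let $\lambda^0$ be the barycenter of $\Pi$. Suppose $\pi(z,\lambda)=\pi(z^0,\lambda^0)$. Testing on the non-negative function of Lemma 5.2 shows that each $z_i$ with $\lambda_i>0$ is an entry of $z^0$. Testing on interpolating functions shows that each entry of $z^0$ receives total mass $1/N_0$. So the fiber of $\pi$ through $(z^0,\lambda^0)$ is its orbit under the symmetric group. Moreover, $\pi$ is an immersion at this point, because $\mathcal F$ realizes all real $1$-jets at the entries of $z^0$.

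Choose a neighborhood $W$ of $(z^0,\lambda^0)$ on which $\pi$ is an embedding, and whose translates under the symmetric group are disjoint. By compactness, $\pi(z^0,\lambda^0)$ has an open neighborhood $W'$ whose preimage lies in the union of these translates.

Let $\alpha(z)\beta(\lambda)$ be smooth with compact support in $W\cap\pi^{-1}(W')$, and with $\int\beta=1$. There is a smooth $g$ supported in $W'$ with $g\circ\pi=\alpha\beta$ on $W$. Then $g\circ\pi$ is the sum of the translates of $\alpha\beta$. Since $\Phi$ is symmetric, (5.2) gives $N_0!\,\Phi(\alpha)=0$. Thus $\Phi$ vanishes near $z^0$. ∎

We now complete the proof of Theorem 4.1. Let $v$ be arbitrary. For each of the $d$ triples $(e_l,e_l^*,[e_l,e_l^*])$, decompose $v$ into eigenvectors of $[e_l,e_l^*]$. This gives finitely many pairs consisting of a triple and an eigenvector.

Apply Lemma 5.1 to each pair, with $t=t_1$ and with $t=t_1^{-1}$. Take $F$ to be the span of the monomials in $t_2,\dots,t_n$ whose exponents have modulus at most $2b$. We obtain an integer $\kappa'$, independent of $a$ and $b$, and constants $c(b)$ such that, for every pair,
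$$\nu(\phi)+|\mu|\le\kappa'a+c(b)\qquad\text{for all }\phi\in\mathcal F_{a,b}.$$
Take $b=\kappa'+1$, and then $a>\max\{c(b),1\}$. The right side is less than $N_0=ab$, so Lemma 5.3 applies to every pair.

Put $N=dN_0$, and let $\Psi(z)=\prod_J\Delta(z_J)$, where $z_J$ runs over the subtuples of $z$ of length $N_0$. Suppose $z\in T^N$ and $\Psi(z)\ne0$. Then the entries of $z$ are distinct. Choose disjoint neighborhoods $O_i$ of the entries such that $\Psi$ has no zero on $\prod O_i$. For $\psi_i\in C_c^\infty(O_i)$, the factors of
$$e_{l_1}(\psi_1)\cdots e_{l_N}(\psi_N)$$
commute. Some index $l$ occurs at least $N_0$ times, and by Lemma 5.3 the product of $N_0$ such factors kills $v$. Since the $e_l$ span $\dot{\mathfrak g}$, the tuple $z$ is null for $v$. This proves Theorem 4.1. ∎
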